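\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\lvol}{\operatorname{vol}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{Cycle Todd classes invariant under an arithmetic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pommersheim and Thomas used an inner product on a lattice $N$ to attach a
rational number $\mu(\sigma)$ to every cone in $N$, additively under
subdivision, so that the toric variety $X$ of any fan $\Sigma$ satisfies
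$$\Td(X)=\sum_{\sigma\in\Sigma}\mu(\sigma)[V(\sigma)].$$
Their function is invariant under the finite group of isometries of $N$.

We determine exactly which arithmetic subgroups of $\GL(N)$ preserve such a
function. The answer depends only on the unipotent elements of the group. In
particular, the isometry group of a non-degenerate quadratic form preserves
one if and only if the form is anisotropic or has at most three variables.

For arbitrary subgroups, we settle the corresponding question for the power
series refinement of $\mu$ introduced by Berline and Vergne. We also show
that the existence of an invariant solution of the displayed equation is
undecidable for finitely generated subgroups of $\SL_4(\Z)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a lattice of rank $n$. A fan $\Sigma$ in $N$ defines a toric
variety $X$, whose Chow group is spanned by the orbit closures $V(\sigma)$.
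Danilov \cite{Dan} asked for a single rational-valued function $\mu$ on the
cones of $N$ such that
\begin{equation}\label{dan}
\Td(X)=\sum_{\sigma\in\Sigma}\mu(\sigma)[V(\sigma)]
\end{equation}
for every fan. Following \cite{CL}, we call such a $\mu$ a {\it Danilov
function}.

Morelli \cite{Mor} proved that Danilov functions exist. Pommersheim and
Thomas \cite{PT} constructed one from an inner product, or more generally
from a rigid complement map. Their main theorem says that the resulting cycle
is independent of the resolution of singularities used to compute it. This
amounts to the additivity of $\mu$ under subdivision of cones, and we call an
additive Danilov function a {\it Todd measure}. Berline and Vergne
\cite{BV1,BV2} later obtained a formula for the torus-equivariant Todd class
in which the coefficients are power series. Their construction was extended
to rigid complement maps by Garoufalidis and Pommersheim \cite{GP}, and
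Fischer and Pommersheim \cite{FP} identified its constant terms with the
numbers of \cite{PT}.

Each of these constructions starts from an extra structure on $N$, and is
invariant under the automorphisms of that structure. Some structure is
needed: as is well known, a $\GL_2(\Z)$-invariant Danilov function would give
a non-singular two-dimensional cone the value $1/3$ because of
$\mathbb{P}^2$, and $1/4$ because of $\mathbb{P}^1\times\mathbb{P}^1$. We ask
how little structure suffices, that is, how large the symmetry group of $\mu$
can be. Inner products account for all finite groups. The automorphism group
of an arbitrary collection of tensors on $N$ is an arithmetic group, and for
these we give a complete answer (Theorem 1). {\it An arithmetic group
preserves a Todd measure if and only if none of its unipotent elements has
two non-trivial Jordan blocks, it contains no unipotent $\Z^2$, and its
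transvections commute.} If one of these conditions fails, it preserves no
Danilov function at all.

Thus the existence theorem of \cite{PT} holds with symmetry under any
arithmetic group without unipotent elements. More surprisingly, it holds with
symmetry under $\GL_2(\Z)$ acting on binary forms of any degree other than
one (Corollary 1). Such groups are out of reach of the constructions above,
since a non-trivial unipotent element preserves neither a complement map
defined on all cones nor a power series solution.

By Riemann--Roch, a Danilov function counts the lattice points of any lattice
polytope $P$ in the dual lattice:
\begin{equation}\label{mcm}
\#(P)=\sum_F\mu(C(F,P))\lvol(F).
\end{equation}
Here $F$ runs over the faces of $P$, which we take to be full-dimensional,
$C(F,P)$ is the normal cone, and $\lvol$ is lattice volume. Formulas of this
shape go back to McMullen \cite{McM}. Ring and Sch\"urmann \cite{RS} show how
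to adapt them to a finite symmetry group, and Castillo and Liu \cite{CL}
exploit invariance under the symmetric group. Theorem 1 gives such formulas
with infinite symmetry groups.

\medskip

We now outline the proof. The recursion of Berline and Vergne determines the
power series attached to a cone only on the span of that cone, and one must
choose an extension to the whole space. If the group has no unipotent
elements, the extensions can be chosen invariantly, one orbit of subspaces at
a time. Otherwise they cannot. However, certain changes of the extensions
have no effect on the rest of the recursion, so it is enough to be invariant
up to these changes. This is a problem in group cohomology. We solve it for a
single unipotent element by an explicit integral, and we patch the solutions
at the cusps of a modular curve by means of Eisenstein classes. The patching
could create new obstructions along closed geodesics, but these are residues
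of exact forms, and so vanish. The necessity of our three conditions comes
from a study of two-dimensional cones.

The last section treats groups which are not arithmetic. We characterize the
subgroups of $\GL(N)$ which preserve a power series solution, and show that
they are also the ones which preserve a Danilov function on $N\oplus N$
(Theorem 2). For Danilov functions on $N$ itself, we show that no decidable
criterion exists (Theorem 3).

\section{Local equations for the Todd class}

This section recalls the recursion of \cite{BV1,BV2,GP}. We include proofs,
because we need it without a complement map.

Put $E=N\otimes\Q$. A {\it wedge} is a convex polyhedral cone in $E$, and a
{\it cone} is a wedge containing no line. We write $L_\sigma$ for the span of
$\sigma$, and $\tau\prec\sigma$ if $\tau$ is a face of $\sigma$. In that case
$\sigma/\tau$ is the image of $\sigma$ in $L_\sigma/L_\tau$, with the
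quotient lattice. If $\tau$ is a facet, $v_{\sigma/\tau}$ is the primitive
generator of $\sigma/\tau$. For a subspace $L$, let $\cO(L)$ be the ring of
formal power series on $L$. An element of its fraction field is {\it constant
along} a subspace $K$ if its derivatives in the directions of $K$ vanish.

For a wedge $\sigma$ with span $L$ and dual cone $\sigma^\vee\subset L^*$,
let $S(\sigma)$ be the sum of $e^{-\langle m,\xi\rangle}$ over the lattice
points $m$ of $\sigma^\vee$. Let $I(\sigma)$ be the corresponding integral,
for the lattice measure of $L^*$. As functions of $\xi$, both define elements
of the fraction field of $\cO(L)$. We use three standard facts
\cite{Law,BP}.
\begin{enumerate}
\item[(F1)] If $\sigma$ is non-singular and the $x_i$ are the coordinates
dual to its generators, then $S(\sigma)=\prod(1-e^{-x_i})^{-1}$ and
$I(\sigma)=\prod x_i^{-1}$.
\item[(F2)] If a fan subdivides $\sigma$, then $S(\sigma)$ and $I(\sigma)$
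are the sums of the values of $S$ and $I$ on its maximal cones.
\item[(F3)] If $\sigma$ contains a subspace $K\ne0$, then $I(\sigma)=0$ and
$S(\sigma)$ is constant along $K$.
\end{enumerate}

For a function $w$ from cones to $\cO(E)$, define
\begin{equation}\label{phi}
(\Phi w)(\sigma)=\sum_{\tau\prec\sigma}w(\tau)|_{L_\sigma}\,I(\sigma/\tau).
\end{equation}
Suppose that $w'$ is defined on a fan subdividing a wedge $\sigma$. For
$\tau\prec\sigma$, let $w(\tau)$ be the sum of $w'(\tau')$ over the cones
$\tau'\subset\tau$ of the same dimension as $\tau$. Then
\begin{equation}\label{sub}
\sum_{\sigma'\text{ maximal}}(\Phi w')(\sigma')=(\Phi w)(\sigma).
\end{equation}
Indeed, by (F2), the coefficient of $w'(\tau')$ on the left is
$I((\sigma+L_{\tau'})/L_{\tau'})$. By (F3), this is zero unless $\tau'$ lies
in a face of $\sigma$ of the same dimension.

Now let $\beta$ assign to each cone $\tau$ an element of
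$\cO(E)\otimes L_\tau^\perp$. We write it as $\beta(\tau)(\xi;v)$, a power
series in $\xi\in E$ which is linear in $v\in E/L_\tau$. Define
$$(\kappa\beta)(\tau)(\xi)=\beta(\tau)(\xi;\xi),\qquad
(\partial\beta)(\sigma)(\xi)=\sum_{\tau\text{ a facet of }\sigma}
\beta(\tau)(\xi;v_{\sigma/\tau}).$$

\begin{lemma}
We have $\Phi\partial\beta=\Phi\kappa\beta$. Conversely, if $\Phi w=0$ on a
fan, then $w=\kappa\beta-\partial\beta$ on that fan for some $\beta$.
\end{lemma}

\begin{proof}
For a cone $\rho$ and a linear form $m$ on its span,
$mI(\rho)=\sum m(v)I(\rho/v)$, where $v$ runs over the primitive generators
of the rays of $\rho$. This follows from (F1) if $\rho$ is non-singular, and
then from \eqref{sub} in general. Taking $\rho=\sigma/\tau$ gives the first
statement.

For the second, let $j$ be the least dimension in which $w$ is non-zero. If
$\dim\tau=j$, then $w(\tau)|_{L_\tau}=(\Phi w)(\tau)=0$, so
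$w(\tau)=(\kappa\beta)(\tau)$ for some $\beta(\tau)$. Subtract
$\kappa\beta-\partial\beta$ from $w$, and repeat in the next dimension.
\end{proof}

\begin{definition}
A {\it Todd series} is a function $u$ from cones to $\cO(E)$ such that
$u(\{0\})=1$ and $\Phi u=S$.
\end{definition}

The coefficients of the equivariant Todd class constructed in \cite{BV2,FP}
are examples.

\begin{proposition}
\begin{enumerate}
\item[(i)] If $\Phi u=S$ on a fan $\Sigma$, then the constant terms
$\mu(\sigma)=u(\sigma)(0)$ satisfy \eqref{dan} for $\Sigma$.
\item[(ii)] If $\Phi u=S$ on the proper faces of a cone $\sigma$, then
$$R(\sigma)=S(\sigma)-\sum_{\tau\prec\sigma,\ \tau\ne\sigma}
u(\tau)|_{L_\sigma}I(\sigma/\tau)$$
belongs to $\cO(L_\sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first find, on any fan, one solution $u'$ of $\Phi u'=S$ whose constant
terms satisfy \eqref{dan}. Suppose that $\Sigma$ is non-singular, with ray
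generators $v_i$. Its Stanley--Reisner ring is a module over the polynomials
on $E$ via $m\mapsto\sum m(v_i)D_i$. By the usual moving argument
\cite[\S5.2]{Ful}, this module is generated by the squarefree monomials
$D_\tau$, $\tau\in\Sigma$. In the completion we may therefore write
$$\prod_i\frac{D_i}{1-e^{-D_i}}=\sum_\tau u'(\tau)D_\tau.$$
Mapping to the Chow ring gives \eqref{dan}. Given $\sigma\in\Sigma$, send
$D_i$ to $x_i$ if $v_i\in\sigma$ and to $0$ otherwise, and divide by
$\prod x_i$. This gives $S(\sigma)=(\Phi u')(\sigma)$. For a general fan, take
a solution on a non-singular subdivision and sum it as in \eqref{sub}. The
result solves $\Phi u'=S$, and its constant terms give the push-forward of
the Todd class of the resolution, which is $\Td(X)$.

In (i), Lemma 1 gives $u=u'+\kappa\beta-\partial\beta$. The constant terms of
$\kappa\beta$ vanish. Those of $\partial\beta$ form a sum of divisors of
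characters on the $V(\tau)$, with rational coefficients. This proves (i).

In (ii), take $u'$ on the fan of all faces of $\sigma$. The formula
$u=u'+\kappa\beta-\partial\beta$ holds on the proper faces. With
$\beta(\sigma)=0$, it defines a power series $u(\sigma)$ for which
$(\Phi u)(\sigma)=S(\sigma)$. Thus $R(\sigma)=u(\sigma)|_{L_\sigma}$.
\end{proof}

So the Todd series are exactly the functions obtained by starting from $1$
and choosing, for each cone in turn, a {\it lift} of $R(\sigma)$ from
$\cO(L_\sigma)$ to $\cO(E)$.

\section{A first construction of invariant Todd measures}

The group $\GL(N)$ acts on functions of cones by
$(\gamma w)(\sigma)(\xi)=w(\gamma^{-1}\sigma)(\gamma^{-1}\xi)$, and similarly
when there is a second variable $v$. This action fixes $S$ and commutes with
$\Phi$, $\kappa$ and $\partial$. Subscripts on a group denote stabilizers.

A function on cones is {\it additive} if its value on a cone is the sum of
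its values on the maximal cones of any subdivision. Let $C(L)$ be the vector
space spanned by the indicator functions of the cones which span $L$, where
functions agreeing outside finitely many hyperplanes are identified. By
passing to common subdivisions, one sees that an additive function on these
cones is the same thing as a linear map on $C(L)$. In particular it has a
value on every wedge. If $w$ is additive, then by \eqref{sub} so is $\Phi w$,
and \eqref{phi} holds for wedges. The same is true of $\partial\beta$ when
$\beta$ is additive, because interior walls cancel.

\begin{definition}
A function on cones with values in power series is {\it reduced} if it is
additive and its value on each wedge is constant, in the variable $\xi$,
along every subspace contained in that wedge.
\end{definition}

A reduced function with values in $\cO(L)$ always has a reduced lift, namely
its composite with a projection $E\to L$.

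\begin{lemma}
Let $G\subset\GL(N)$. Suppose that for each $j\geq1$, every $G$-invariant
reduced function $R$ on $j$-dimensional cones, with
$R(\sigma)\in\cO(L_\sigma)$, has a reduced lift $u_j$ such that $\Phi u_j$ is
$G$-invariant. (We extend $u_j$ by zero to the other dimensions.) Then $G$
preserves a Todd measure.
\end{lemma}

\begin{proof}
Let $u_0$ be $1$ on the zero cone. Given $u_0,\dots,u_{j-1}$, put
$R=S-\sum_{i<j}\Phi u_i$ on $j$-dimensional cones. This function is invariant
and additive, and its values are power series by Proposition 1(ii). If a
wedge contains a subspace $K$, then so do all its faces, so $R$ is reduced by
(F3) and \eqref{phi}. Choose $u_j$ as in the hypothesis. Then $u=\sum u_j$ is
an additive Todd series. Its constant terms are those of the functions $R$,
so they are invariant, and they form a Todd measure by Proposition 1(i).
\end{proof}

A subgroup $\Gamma\subset\GL(N)$ is {\it arithmetic} if it has finite index
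in $\bG(\Q)\cap\GL(N)$ for some algebraic subgroup $\bG\subset\GL(E)$ defined
over $\Q$. We always take $\bG$ to be the Zariski closure of $\Gamma$. Every
unipotent element of $\bG(\Q)$ has a positive power in $\Gamma$. For the
standard facts on algebraic groups used below, see \cite{PR}. One of them is
used repeatedly: {\it a subgroup of $\GL(E)$ whose Zariski closure has no
rational unipotent element other than $1$ acts semisimply}, since the
unipotent radical of the closure is then trivial.

\begin{proposition}
An arithmetic group $\Gamma$ with no unipotent element other than $1$
preserves a Todd measure.
\end{proposition}

\begin{proof}
Every subgroup of $\Gamma$ acts semisimply. For one subspace $L$ in each
orbit, choose a projection $E\to L$ commuting with $\Gamma_L$, and transport
it over the orbit. Composing $R$ with these projections gives an invariant
reduced lift, so Lemma 2 applies.
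\end{proof}

Our main theorem says exactly which unipotent elements can be allowed. A {\it
transvection} is a unipotent element $g$ such that $g-1$ has rank one.

\begin{theorem}
For an arithmetic group $\Gamma\subset\GL(N)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Gamma$ preserves a Todd measure.
\item[(ii)] $\Gamma$ preserves a Danilov function.
\item[(iii)] $\Gamma$ has the following three properties:
\begin{enumerate}
\item[A)] no unipotent element of $\Gamma$ has two Jordan blocks of size at
least $2$;
\item[B)] no subgroup of $\Gamma$ isomorphic to $\Z^2$ consists of unipotent
elements;
\item[C)] any two transvections in $\Gamma$ commute.
\end{enumerate}
\end{enumerate}
\end{theorem}

We draw some consequences before turning to the proof.

\begin{corollary}
\begin{enumerate}
\item[(i)] If an arithmetic group $\Gamma$ satisfies A), B) and C), then
there are cycles $t(X)=\sum\mu(\sigma)V(\sigma)$ representing $\Td(X)$, for
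all fans in $N$, which are compatible with push-forward along subdivisions
and along the isomorphisms induced by $\Gamma$. The $\Gamma$-invariant
function $\mu$ satisfies \eqref{mcm}.
\item[(ii)] (Binary forms) The group $\GL_2(\Z)$ preserves a Todd measure on
the lattice of integral binary forms of degree $m\geq1$ if and only if
$m\geq2$.
\item[(iii)] (Quadratic forms) The isometry group of a non-degenerate
rational quadratic form on $N$ preserves a Todd measure if and only if the
form is anisotropic over $\Q$ or $n\leq3$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The two compatibilities restate additivity and invariance. Formula
\eqref{mcm} follows from \eqref{dan}; see \cite[\S5.3]{Ful}.

(ii) Each non-trivial unipotent element has a single Jordan block, of size
$m+1$, and unipotent subgroups are cyclic. So A) and B) hold, and C) fails
only for $m=1$.

(iii) If $g\ne1$ is a unipotent isometry, then
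$\ker(g-1)\cap\operatorname{im}(g-1)$ is non-zero and isotropic. This settles
the anisotropic case. If the form is isotropic, the stabilizer of an
isotropic line contains a commutative unipotent group of dimension $n-2$, so
B) fails for $n\geq4$. For $n=2$ there are no non-trivial unipotent
isometries. For $n=3$ the special orthogonal group is $\operatorname{PGL}_2$
acting on binary quadratic forms, and A), B), C) hold as in (ii).
\end{proof}

Both halves of the proof of Theorem 1 use the following description of the
groups satisfying A) and B).

\begin{lemma}
Let $\Gamma$ be an arithmetic group which satisfies A) and B) and contains a
unipotent element other than $1$. Then $E=J\oplus W$, and $\Gamma$ has a
subgroup of finite index $\Gamma_1\times\Gamma'$, with
$\Gamma_1\subset\GL(J)$ and $\Gamma'\subset\GL(W)$, such that the Zariski
closure of $\Gamma'$ has no rational unipotent element other than $1$, and
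one of the following holds, with $m=\dim J-1\geq1$:
\begin{enumerate}
\item[(I)] $\Gamma_1$ is generated by a unipotent element with a single
Jordan block on $J$;
\item[(II)] $\Gamma_1$ is a subgroup of finite index in $\SL_2(\Z)$, and $J$
is the space of binary forms of degree $m$.
\end{enumerate}
Moreover, C) fails exactly in case (II) with $m=1$.
\end{lemma}

\begin{proof}
After passing to finite index, $\bG$ is connected. It then acts with
determinant $1$ on each invariant subquotient of $E$, since $\Gamma$ acts with
determinant $\pm1$. Let $\mathfrak g$ be its Lie algebra. A subalgebra of
$\mathfrak g$ consisting of nilpotent matrices has dimension at most one.
Otherwise it would contain two independent commuting elements, contradicting
B).

Suppose that the unipotent radical $\bG_1$ of $\bG$ is non-trivial, so that
its Lie algebra is a line $\Q\nu$. Since $\Gamma$ normalizes
$\Gamma\cap\bG_1\cong\Z$ and $\bG$ is connected, $\bG_1$ is central. A Levi
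decomposition thus reads $\bG=\bG_1\times\bG'$, with $\bG'$ reductive. By A),
$\nu$ has one non-trivial block, of size $m+1$ say. The line $E/\ker\nu^m$ is
a trivial $\bG'$-module, so $\bG'$ fixes a vector $e$ with $\nu^me\ne0$. Let
$J$ be spanned by the $\nu^ie$, and let $W$ be a $\bG'$-stable complement to
$\Q\nu^me$ in $\ker\nu$.

Suppose instead that $\bG$ is reductive. By the Jacobson--Morozov theorem,
$\mathfrak g$ contains a subalgebra $\mathfrak s\cong\mathfrak{sl}_2(\Q)$.
The sum of the positive weight spaces of the $\mathfrak s$-module
$\mathfrak g$ is an algebra of nilpotent matrices, so it is a line. Hence
$\mathfrak g=\mathfrak s\oplus\mathfrak z$, where $\mathfrak z$ centralizes
$\mathfrak s$. By A), $E$ is the sum of a non-trivial irreducible
$\mathfrak s$-module $J$ and a trivial module $W$. The algebra $\mathfrak z$
preserves both, and acts on $J$ by scalars of trace zero, that is, by zero.
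So $\bG=\bG_1\times\bG'$, where $\bG_1$ is the image of $\SL_2$ and $\bG'$
acts trivially on $J$.

In both cases $\bG_1\subset\GL(J)$ and $\bG'\subset\GL(W)$, and $\bG'(\Q)$
has no non-trivial unipotent element, by B). The product of
$\Gamma\cap\bG_1$ and $\Gamma\cap\bG'$ has finite index in $\Gamma$. In the
second case $\Gamma\cap\bG_1$ is commensurable with the image of $\SL_2(\Z)$,
and we shrink it to obtain $\Gamma_1$. The last assertion holds because every
unipotent element of $\Gamma$ has a positive power in $\Gamma_1$, and taking
such powers changes neither Jordan type nor commutation.
\end{proof}

\section{An obstruction in codimension two}

In this section we prove that (ii) implies (iii) in Theorem 1. We start by
describing all Danilov functions on two-dimensional cones. The function $s$
below is essentially a Dedekind sum (compare \cite{Pom}), but we need only
its invariance.

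\begin{lemma}
There is a $\GL(N)$-invariant function $s$ on two-dimensional cones with the
following property. For every Danilov function $\mu$, there are linear forms
$\phi_v$ on $E$, indexed by the primitive vectors $v\in N$, such that
$\phi_v(v)=1$ and
\begin{equation}\label{two}
\mu(\sigma)=s(\sigma)-\frac{\phi_v(w)+\phi_w(v)}{12q}
\end{equation}
whenever $\sigma$ has primitive generators $v,w$ and multiplicity $q$.
\end{lemma}

\begin{proof}
Choose any forms with $\phi_v(v)=1$. Put
$T(x)=(1-e^{-x})^{-1}-x^{-1}=\frac12+\frac x{12}+\cdots$. There is a Todd
series whose value on the ray through $v$ is $T(\phi_v)$. Let $\mu_0$ be its
constant term. At $\xi=xv+yw$,
$$R(\sigma)=S(\sigma)-I(\sigma)-\frac{T(x+y\phi_v(w))}{qy}
-\frac{T(y+x\phi_w(v))}{qx}.$$
So $\mu_0$ satisfies \eqref{two}, where $s(\sigma)$ is the part of degree
zero of $S(\sigma)$, minus $(x/y+y/x)/12q$. By \eqref{sub}, $\mu_0$ is
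additive on two-dimensional cones.

Let $\delta=\mu-\mu_0$ on two-dimensional cones. The relations among the
classes $[V(\sigma)]$ are generated by divisors of characters on orbit
closures \cite{FS}. So on each fan $\delta=\partial\psi$, for some forms
$\psi_v\in v^\perp$ depending on the fan. In particular $\delta$ sums to zero
over every complete fan in a plane, and it follows that $\delta$ is additive.
Thus $\delta$ is a linear form on $\bigoplus_{\dim L=2}C(L)$. Each element of
this space is a combination of the cones of a single fan. Hence $\delta$
vanishes on the kernel of the linear map
$$\bigoplus_{\dim L=2}C(L)\to\bigoplus_vE/\Q v$$
which sends $\sigma$ to the element with components $w/q$ at $v$ and $v/q$ at
$w$. Therefore $\delta=\partial\psi$ for one family $\psi$ and all cones.
Replacing $\phi_v$ by $\phi_v-12\psi_v$ proves the lemma.
\end{proof}

For a group $\Delta\subset\GL(N)$, let $E^\Delta$ be its fixed space, and put
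$$\cD(\Delta)=E^\Delta\cap\sum_{g\in\Delta}(g-1)E.$$

\begin{proposition}
Let $G$ be any subgroup of $\GL(N)$ which preserves a Danilov function. Then
$\dim\cD(\Delta)\leq1$ for every subgroup $\Delta\subset G$, and $G$
satisfies A) and B).
\end{proposition}

\begin{proof}
Take $\phi$ as in Lemma 4. For $g\in G$, put
$\psi_v=\phi_{gv}\circ g-\phi_v$. Then $\psi_v(v)=0$, and \eqref{two} gives
$\psi_v(w)=-\psi_w(v)$ for all primitive $v,w$. Letting $w$ run through a
basis of $N$, we see that $\psi_v$ depends linearly on $v$. So there is an
alternating form $\omega_g$ on $E$ such that
$\phi_{gv}(gx)-\phi_v(x)=\omega_g(v,x)$ for primitive $v$. Consequently
\begin{align}
\omega_{gh}(x,y)&=\omega_g(hx,hy)+\omega_h(x,y),\label{coc}\\
\omega_g(v,x)&=\phi_v((g-1)x)\quad\text{if $v$ is primitive and }gv=v.
\label{fix}
\end{align}

Choose $g_i\in\Delta$ and linear maps $\ell_i:\cD(\Delta)\to E$ such that
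$v=\sum(g_i-1)\ell_iv$ on $\cD(\Delta)$. By \eqref{fix}, the quadratic form
$Q(v)=\sum\omega_{g_i}(v,\ell_iv)$ equals $1$ on every primitive vector of
$\cD(\Delta)$. If $v,w$ were part of a basis of $N\cap\cD(\Delta)$, the
identity $Q(v+w)+Q(v-w)=2Q(v)+2Q(w)$ would read $2=4$. So
$\dim\cD(\Delta)\leq1$. If $\Delta$ is generated by a unipotent element, this
dimension is its number of non-trivial Jordan blocks, which proves A).

Suppose that $\Delta\cong\Z^2$ consists of unipotent elements. Choose
$a\notin E^\Delta$ which is fixed modulo $E^\Delta$. Then $g\mapsto(g-1)a$ is
a non-zero homomorphism from $\Delta$ to $\cD(\Delta)=\Q v$, where $v$ is
primitive. Choose $h\neq1$ in its kernel and $g$ outside it, and scale $a$ so
that
$$ha=a,\qquad ga=a+v.$$
The line $\cD(\langle h\rangle)$ is stable under $\Delta$, hence fixed by it,
so it equals $\Q v$. Thus $hb=b+v$ for some $b$. The vectors $a$, $v$ and
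$gb-b$ are fixed by $h$, and by \eqref{fix}, $\omega_h$ vanishes on pairs of
such vectors. Expanding $\omega_{gh}(a,b)=\omega_{hg}(a,b)$ by \eqref{coc}
therefore leaves
$$\omega_g(a,v)=\omega_h(v,b).$$
By \eqref{fix}, the left side is $-1$ and the right side is $1$. This
contradiction proves B).
\end{proof}

Now let an arithmetic group $\Gamma$ preserve a Danilov function $\mu$, and
suppose that C) fails. By Proposition 3 and Lemma 3, $J$ is a plane and
$\Gamma_1$ has finite index in $\SL(N\cap J)$. A complete fan in $J$ defines
the product of a torus with a complete toric surface, whose Todd genus is
$1$. So $\mu$ sums to $1$ over the two-dimensional cones of any such fan.
Averaging over the cosets of $\Gamma_1$, we obtain an $\SL(N\cap J)$-invariant
function on the cones of $J$ with the same property. It is constant on
non-singular two-dimensional cones, so the fans of $\mathbb{P}^2$ and
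$\mathbb{P}^1\times\mathbb{P}^1$ give a contradiction. Hence (ii) implies
(iii).

\section{A second construction of invariant Todd measures}

Since (i) implies (ii), it remains to show that (iii) implies (i). By
Proposition 2 we may assume that Lemma 3 applies, with $m\geq2$ in case (II).
An average of finitely many Todd measures is a Todd measure, so we may pass
to subgroups of finite index. We thus assume that
$\Gamma=\Gamma_1\times\Gamma'$, and that $\Gamma$ acts trivially on $N/3N$.
In case (II) we also assume that $\Gamma_1$ lies in the principal congruence
subgroup of level $3$. It is then free, and each of its elements is unipotent
or hyperbolic.

A {\it cusp} is a maximal unipotent subgroup $Z=\langle g\rangle$ of
$\Gamma_1$. In case (I) the only cusp is $\Gamma_1$. Given $Z$, identify $J$
with the polynomials in $z$ of degree at most $m$, so that $g^{-1}=\exp\nu$
with $\nu=d/dz$ on $J$ and $\nu=0$ on $W$. In case (II) we do this by a
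rational linear change of the two variables. Put $e_i=z^{i-1}/(i-1)!$, and
let $J_i$ be the span of $e_1,\dots,e_i$. The $J_i$ are the only $Z$-stable
subspaces of $J$, and for $1\leq i\leq m$ the stabilizer of $J_i$ in
$\Gamma_1$ is $Z$. We make these choices for one cusp in each conjugacy class
and transport them to the others. The class of $e_i$ modulo $J_{i-1}$ does not
depend on the transporting element.

Every subgroup of $\Gamma'$ acts semisimply. This has two consequences.
\begin{enumerate}
\item[(a)] For each subspace $L$, the quotient map $L\to L/(L\cap J)$ extends
to a map $p_L:E\to L/(L\cap J)$ which kills $J$ and commutes with $\Gamma_L$.
(Project $E$ to $W$, and then project $W$ equivariantly onto the image of
$L$.)
\item[(b)] If $L$ is not $Z$-stable, its stabilizer in $Z\times\Gamma'$ lies
in $\Gamma'$. (The unipotent part of $g^k\gamma'$ is $g^k$.)
\end{enumerate}

Call $L$ {\it cuspidal} if it is stable under a cusp $Z$ and $L\cap J=J_a$
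with $1\leq a\leq m$. Then $Z$ is unique, and $\Gamma_L=Z\times\Gamma'_L$.
Every other subspace $L$ has a $\Gamma_L$-stable complement. Indeed, if
$\Gamma_L$ does not act semisimply, its Zariski closure contains a
non-trivial rational unipotent element, so $L$ is stable under a cusp. Then
$L\cap J$ is $0$ or $J$, and we take $\ker p_L$ or $W\cap\ker p_L$
respectively.

Fix $j$ and $R$ as in Lemma 2. Below, $H\subset L$ denote subspaces of
dimensions $j-1$ and $j$. Our first task is to move the difficulty in lifting
$R$ onto the facets of cones. We use a signed decomposition of the
Lawrence--Varchenko kind.

For a non-zero vector $e$ in the span of a wedge $\sigma$, let
$\lambda_e\sigma$ be the function $x\mapsto\lim_{t\to\infty}1_\sigma(x-te)$.
This defines a linear operator on $C(L_\sigma)$. We have
$\lambda_e\sigma=\sigma+\Q e$ if $-e\in\sigma$, and $\lambda_e\sigma=0$
otherwise. The facets of $\lambda_e\sigma$ are the non-zero $\lambda_e\tau$,
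for the facets $\tau$ of $\sigma$ with $e\in L_\tau$. On a general line
parallel to $e$, the function $1_\sigma$ is its initial value plus its jumps.
Therefore
$$\sigma=\lambda_e\sigma+\sum_{e\notin L_\tau}\pm(\tau+\Q_{\geq0}e)
\quad\text{in }C(L_\sigma),$$
where $\tau$ runs over facets, and the sign is positive if $e$ points from
$L_\tau$ towards $\sigma$. Put $\pi_i=\lambda_{e_i}\cdots\lambda_{e_1}$. If
$\sigma$ spans a cuspidal subspace $L$ with $L\cap J=J_a$, we apply this
identity for $e=e_1,\dots,e_a$ in turn, and obtain
\begin{equation}\label{dec}
\sigma=\pi_a\sigma+\sum_{i=1}^a\
\sum_{J_{i-1}\subset L_\tau,\ e_i\notin L_\tau}
\pm(\pi_{i-1}\tau+\Q_{\geq0}e_i).
\end{equation}
Terms with $\pi_{i-1}\tau=0$ are omitted. All terms depend only on the
classes of the $e_i$ modulo $J_{i-1}$.

For $L$ cuspidal, put $R'(\sigma)=R(\pi_a\sigma)$. If $H\not\supset J_a$, let
$i$ be least with $e_i\notin H$. For $\tau$ spanning $H$, put
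$$b_{H,L}(\tau)(\xi;v)=\epsilon(v)\,R(\pi_{i-1}\tau+\Q_{\geq0}e_i)(\xi)
\qquad(\xi\in L,\ v\in L/H),$$
where $\epsilon$ is the linear form on $L/H$ equal to $1$ on the primitive
vector in the direction of $e_i$. For all other pairs put $b_{H,L}=0$, and
for $L$ not cuspidal put $R'=R$. Then $R'$ and the family $b$ are reduced and
$\Gamma$-invariant. The formula defining $\partial$ makes sense for such a
family, and \eqref{dec} gives
$$R=R'+\partial b.$$
The function $R'$ has an invariant reduced lift $\tilde R'$. For cuspidal
$L$, its values are constant along $J_a$, and we compose them with $p_L$. For
the other $L$ we use an equivariant projection. As before, this is done for
one $L$ in each orbit.

We turn to $b$. Let $B(H,L)$ be the space of reduced functions on the cones
spanning $H$ whose values are power series in $\xi\in E$, vanishing for
$\xi\in L$, and linear in $v\in L/H$. The reduced lifts of $b_{H,L}$ form an
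affine space over $B(H,L)$, on which $\Gamma_{H,L}=\Gamma_H\cap\Gamma_L$
acts. This defines a class
$$o_{H,L}\in H^1(\Gamma_{H,L},B(H,L)).$$
Let $\Theta(H)$ be the space of reduced functions $\theta$ on the cones
spanning $H$, with values in $\cO(E)\otimes H^\perp$, such that
$\kappa\theta=0$. Restricting $v$ to $L/H$ gives a map $\Theta(H)\to B(H,L)$.
Indeed, if $v$ spans $L/H$ and $\xi\equiv t(\xi)v$ modulo $H$ on $L$, then
$t(\xi)\theta(\tau)(\xi;v)=0$ in the domain $\cO(L)$.

The main step is the following lemma.

\begin{lemma}
For each $H$, there is a class in $H^1(\Gamma_H,\Theta(H))$ whose restriction
to $H^1(\Gamma_{H,L},B(H,L))$ is $o_{H,L}$ for every $L$.
\end{lemma}

\begin{proof}
Call $H$ {\it special} for a cusp $Z$ if it is $Z$-stable and
$H\cap J=J_{a-1}$ with $1\leq a\leq m$. We claim that $o_{H,L}=0$ unless $H$
is special for some cusp and $L=H+J_a$. If $b_{H,L}\neq0$, then $L$ is
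cuspidal for some $Z$, and $H\not\supset J_a=L\cap J$. If $H$ is $Z$-stable,
we are in the excepted case. If not, $\Gamma_{H,L}\subset\Gamma'$ by (b), and
an equivariant projection onto $L$ gives an invariant lift. This proves the
claim. In particular, if $H$ is special for no cusp, we take the zero class.

\smallskip
{\it One cusp.} Let $H$ be special for $Z=\langle g\rangle$, and put
$L^+=H+J_a$. We construct a cocycle $\theta_Z$ of $Z\times\Gamma'_H$ whose
class restricts to $o_{H,L^+}$ at $L^+$, and to zero at every other $L$.

Any $Z$-stable $L\supset H$ satisfies $\nu L\subset H\cap J=J_{a-1}$. So it
lies in $J_a\oplus W$, and $g$ acts trivially on $L/J_{a-1}$. Let $x$ be the
coefficient of $e_a$, extended by zero on $W$, and put $y=x-x\circ p_H$. This
linear form is $\Gamma'_H$-invariant and vanishes on $H$, and $(y,p_H)$
identifies $L^+/J_{a-1}$ with $\Q\oplus H/J_{a-1}$. Since $R$ is reduced,
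$b_{H,L^+}$ is constant along $J_{a-1}$. It is therefore the restriction of
$$c(\tau)(\xi;v)=y(v)\,f_\tau(y(\xi),p_H\xi)
\qquad(\xi\in E,\ v\in E/H)$$
for unique power series $f_\tau$. The function $c$ is reduced and
$\Gamma'_H$-invariant, and $f_{g\tau}=f_\tau$ by the invariance of $b$.

Put $y_t=y\circ\exp(t\nu)$ and $\dot y_t=y_t\circ\nu$. Both vanish on $H$.
Writing $f'_\tau$ for the derivative in the first variable, define
\begin{equation}\label{int}
\theta(\tau)(\xi;v)=\int_0^1f'_\tau(y_t(\xi),p_H\xi)
\bigl(y_t(v)\dot y_t(\xi)-\dot y_t(v)y_t(\xi)\bigr)\,dt.
\end{equation}
In each degree the integrand is a polynomial in $t$, and it vanishes for
$v=\xi$. So $\theta$ is a $\Gamma'_H$-invariant element of $\Theta(H)$. Let
$\theta_Z$ be the cocycle which sends $g$ to $\theta$ and $\Gamma'_H$ to $0$.
If $v\in J_a\oplus W$, then $\nu v\in H$, so $\dot y_t(v)=0$ and
$y_t(v)=y(v)$. The integrand is then a derivative in $t$, and we get
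\begin{equation}\label{cob}
\theta=gc-c\qquad\text{for }v\in J_a\oplus W.
\end{equation}

At $L^+$, the function $c$ lifts $b_{H,L^+}$, so \eqref{cob} shows that
$\theta_Z$ restricts to $o_{H,L^+}$. If $L$ is not $Z$-stable, $\theta_Z$
vanishes on its stabilizer, by (b). Finally, let $L\ne L^+$ be $Z$-stable.
Then $L\cap J=J_{a-1}$. Restrict $v$ to $L/H$, and let $c'$ be obtained from
$c$ by restricting $\xi$ to $L$ and composing with $p_L$. The function $c'$
is invariant under $Z\times\Gamma'_{H,L}$. By \eqref{cob}, the restriction of
$\theta_Z$ is the coboundary of $c-c'\in B(H,L)$. So $\theta_Z$ has the
required properties.

This proves the lemma in case (I). It also does so in case (II) when
$H\not\subset W$. For then the projection of $H$ to $J$ is some $J_i$ with
$1\leq i\leq m$, so $Z$ is unique and $\Gamma_H=Z\times\Gamma'_H$.

\smallskip
{\it All cusps.} Suppose that we are in case (II), and $H\subset W$. Then
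$\Gamma_H=\Gamma_1\times\Gamma'_H$, and $H$ is special for every cusp, with
$a=1$. Write $\xi(z)$ and $v(z)$ for the components of $\xi$ and $v$ in $J$,
so that $y_t(\xi)=\xi(t)$. For $d\geq1$, the expression
$$P_d(\xi;v)(z)=\xi(z)^{d-1}\bigl(v(z)\xi'(z)-v'(z)\xi(z)\bigr)$$
is a power of $\xi$ times the Jacobian of $v$ and $\xi$. It is thus a
covariant, with values in binary forms of degree $k=m(d+1)-2$. Let $U_d$ be
the span of its coefficients, as functions of $(\xi;v)$. This space does not
depend on the coordinate $z$, and it is an irreducible $\SL_2$-module of
dimension $k+1$. Since $m\geq2$, we have $k>0$.

Expand $f_\tau=\sum y^df_{\tau,d}$, and put
$F_{Z,d}(\tau)=f_{\tau,d}\circ p_H$. The functions $F_{Z,d}$ are reduced and
$\Gamma_H$-invariant, and \eqref{int} becomes
$$\theta_Z(g)=\sum_{d\geq1}F_{Z,d}\,\eta_{Z,d},\qquad
\eta_{Z,d}=d\int_0^1P_d(t)\,dt\in U_d.$$
Let $Z$ run over our finitely many representative cusps. They correspond to
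the boundary circles of a compact oriented surface $Y$ with fundamental group
$\Gamma_1$. The cokernel of
$$H^1(\Gamma_1,U_d)\to\bigoplus_ZH^1(Z,U_d)$$
embeds in $H^2(Y,\partial Y;U_d)\cong H_0(\Gamma_1,U_d)$. This is zero,
because $k>0$ and $\Gamma_1$ is Zariski dense in $\SL_2$. (This is the
topological form of the existence of Eisenstein series of weight $k+2$.) So
there is a cocycle $\zeta_{Z,d}:\Gamma_1\to U_d$ whose class restricts to
that of $g\mapsto\eta_{Z,d}$ on $Z$, and to zero on the other
representatives. Put
$$\theta_H=\sum_Z\sum_{d\geq1}F_{Z,d}\,\zeta_{Z,d}.$$
The sum converges formally, since $U_d$ has degree $d$ in $\xi$. Elements of
$U_d$ are constant along $W$, and vanish for $v\in W$ and for $v=\xi$. Hence
$\theta_H$ defines a cocycle of $\Gamma_H$ in $\Theta(H)$, zero on
$\Gamma'_H$. On each $Z\times\Gamma'_H$ it is cohomologous to $\theta_Z$.

We check its restriction at $L=H+\Q v$. Let $v_0$ be the component of $v$ in
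$J$. Since $\Gamma$ is trivial modulo $3$, the group $\Gamma_{H,L}$ acts
trivially on $L/H$. So $\Gamma_{H,L}=\Delta\times\Gamma'_{H,L}$, where
$\Delta$ is the stabilizer of $v_0$ in $\Gamma_1$. If $\Delta$ is a cusp, we
may conjugate it to a representative and use the properties of
$\theta_\Delta$. Otherwise $o_{H,L}=0$, and we must show that $\theta_H$
restricts to zero. This is clear if $v_0=0$ or $\Delta=1$.

In the remaining case $\Delta$ is free and not Zariski dense in $\SL_2$, so it
is generated by one hyperbolic element $h$. Choose a real coordinate $z$ in
which $h$ is diagonal. Then $m$ is even, and $v_0$ is a multiple of
$z^{m/2}$. The $h$-invariants of $U_d\otimes\mathbb{R}$ are spanned by the
coefficient of $z^{k/2}$ in $P_d$. Now
$$P_d(\xi;v_0)=\frac{v_0^{\,d+1}}{d}\,\Bigl((\xi/v_0)^d\Bigr)',$$
and $v_0^{\,d+1}$ is a multiple of $z^{k/2+1}$. The coefficient in question
is therefore a multiple of the residue of the derivative of a Laurent
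polynomial, and is zero. Since $U_d=U_d^h\oplus(h-1)U_d$, there are
$\alpha_{Z,d}\in U_d$ such that $\zeta_{Z,d}(h)$ and $(h-1)\alpha_{Z,d}$ agree
on $L/H$. Thus the restriction of $\theta_H$ is the coboundary of the image
of $\sum F_{Z,d}\alpha_{Z,d}$ in $B(H,L)$.
\end{proof}

We can now finish the proof of Theorem 1.

\begin{proof}
By Shapiro's lemma, the first cohomology of $\Gamma$ with coefficients in
$\prod_H\Theta(H)$, or in $\prod_{H\subset L}B(H,L)$, is the product over
orbits of the first cohomology of the stabilizers. So Lemma 5 provides a
cocycle $\gamma\mapsto\theta_\gamma\in\prod_H\Theta(H)$ whose image in
$\prod B(H,L)$ represents the class of the affine space of reduced lifts of
$b$. That is, there is a reduced lift $\tilde b$ such that
$\gamma\tilde b-\tilde b$ is the restriction of $\theta_\gamma$ for all
$\gamma\in\Gamma$.

Put $u_j=\tilde R'+\partial\tilde b$. This is a reduced lift of $R$, and
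$\gamma u_j-u_j=\partial\theta_\gamma$. By Lemma 1,
$$\gamma\Phi u_j-\Phi u_j=\Phi\partial\theta_\gamma
=\Phi\kappa\theta_\gamma=0.$$
Lemma 2 now gives an invariant Todd measure.
\end{proof}

\section{Groups which are not arithmetic}

One would like a version of Theorem 1 for all subgroups of $\GL(N)$. Two
closely related questions have a complete answer in this generality. We do not
require additivity in this section.

\begin{theorem}
For any subgroup $G\subset\GL(N)$, the following are equivalent.
\begin{enumerate}
\item[(i)] For each non-zero $v\in N$, some $G_v$-invariant linear form is
non-zero at $v$.
\item[(ii)] $G$ preserves a Todd series on $N$.
\item[(iii)] $G$, acting diagonally, preserves a Danilov function on
$N\oplus N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (i) says that $\cD(\Delta)=0$ for every subgroup $\Delta\subset G$.
Assume this, and let $\sigma$ be a cone. Its pointwise stabilizer $\Delta$
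has finite index in $G_\sigma$. Since $\cD(\Delta)=0$, the space $L_\sigma$
has a complement containing $\sum_{g\in\Delta}(g-1)E$. The associated
projection commutes with $\Delta$, and by averaging we get a projection
$E\to L_\sigma$ commuting with $G_\sigma$. Transport these projections over
the orbits of cones, and use them to lift each $R(\sigma)$. This proves (ii).

Conversely, let $u$ be an invariant Todd series and let $v$ be primitive. The
linear part of $u(\Q_{\geq0}v)$ is $G_v$-invariant, and its value at $v$ is
$1/12$. So (ii) implies (i).

Passing to $N\oplus N$ doubles the dimension of each $\cD(\Delta)$. Hence (i)
gives an invariant Todd series on $N\oplus N$, whose constant terms give
(iii). For the same reason, Proposition 3 shows that (iii) implies (i).
\end{proof}

A group containing a non-trivial unipotent element never satisfies (i). So
the Todd measures of the previous section are not the constant terms of any
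invariant Todd series. Nor do they come from an invariant complement map,
since an invariant complement to a ray gives a linear form as in (i).

\begin{example}
Let $G\subset\SL_2(\Z)$ be a free group of rank two whose non-trivial
elements are all hyperbolic. Counting dimensions shows that
$H^1(G,\Q^2)\ne0$, so there is an extension of $G$-modules
$0\to\Z\to N\to\Z^2\to0$ which does not split over $\Q$. Condition (i) fails
for a generator of $\Z$. Thus $G$ preserves no Danilov function on
$N\oplus N$, although it has no non-trivial unipotent element. The hypothesis
of arithmeticity in Theorem 1 therefore cannot be dropped.
\end{example}

In fact, no decidable conditions can take the place of A), B) and C).

\begin{theorem}
There is no algorithm which, given finitely many elements of $\SL_4(\Z)$,
decides whether the group they generate preserves a Danilov function on
$\Z^4$.
\end{theorem}

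\begin{proof}
We use Mihailova's fibre product construction \cite{Mih}. Fix a finitely
presented torsion-free group $\Pi$ with unsolvable word problem \cite{CM},
with generators $x_1,\dots,x_r$. Let $F$ be free on $p,x_1,\dots,x_r$. By the
Schottky construction, there are embeddings $\alpha,\beta$ of $F$ in the
principal congruence subgroup of level $3$ of $\SL_2(\Z)$, such that
$\alpha(x)$ is unipotent exactly when $x$ is conjugate to a power of $p$, and
$\beta(y)$ is unipotent only for $y=1$. Let $(x,y)\in F\times F$ act on the
lattice of $2\times2$ integer matrices by
$M\mapsto\alpha(x)M\beta(y)^{-1}$.

Given a word $w$ in the $x_i$, map $F$ onto $\Pi$ by sending each $x_i$ to
itself and $p$ to $w$. Let $G_w$ be the group of pairs $(x,y)$ whose two
entries have the same image in $\Pi$. It is generated by $(p,p)$, the
$(x_i,x_i)$, and the $(1,\rho)$, where $\rho$ is $p^{-1}w$ or a defining
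relator of $\Pi$. It suffices to show that $G_w$ preserves a Danilov function
if and only if $w\neq1$ in $\Pi$.

If $w=1$, then $G_w$ contains $(p,1)$, which acts with two unipotent Jordan
blocks of size $2$. By Proposition 3, no Danilov function is invariant.

If $w\ne1$, we verify condition (i) of Theorem 2 for each matrix $M\neq0$.
If $M$ is invertible, the form $M'\mapsto\operatorname{tr}(M^{-1}M')$ is
invariant under the stabilizer of $M$, and has the value $2$ at $M$. Suppose
that $M$ has rank one and is fixed by $(x,y)\in G_w$. Then $\alpha(x)$
preserves the image of $M$, and $\beta(y)$ preserves its kernel. Both have a
rational eigenline and are congruent to $1$ modulo $3$, so both are
unipotent. Thus $y=1$, and $x$ is conjugate to some $p^k$. It follows that
$w^k=1$ in $\Pi$, so $k=0$. The stabilizer of $M$ is therefore trivial, and
condition (i) holds. By Theorem 2 and Proposition 1, $G_w$ preserves a
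Danilov function.
\end{proof}

\end{document}
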